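\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\bT{\mathbf T}
\def\Fq{{\mathbb{F}_q}}
\def\Fql{{\mathbb{F}_{q^\ell}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip=17pt

\title[Complete arcs via linear algebra]{Complete arcs from a generalized\\
Hermitian curve via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of exponential sums, of the theorem of Borges,
Motta and Torres on the complete arcs attached to a generalized Hermitian
curve. The degree of the arcs is read off from one subspace on which a
quadratic form vanishes, and completeness follows by moving one secant with
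collineations. One of the six parts of the original statement is false; we
disprove it and prove the statement that replaces it.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $PG(2,q)$ for the projective plane over the field $\Fq$ with $q$
elements. A set of $N$ points of this plane, at most $d$ of them on any line,
is an {\em $(N,d)$-arc}, or an arc of {\em degree} $d$. It is {\em complete}
when no further point can be adjoined without putting $d+1$ points on a line.
The standard reference is \cite{hirschfeld}.

The rational points of an irreducible plane curve of degree $d\geq2$ form an
arc of degree $d$, and Hirschfeld and Voloch \cite{HV} asked when this arc is
complete. Conics in odd characteristic and Hermitian curves are the classical
examples; others were found by Giulietti et al.\ \cite{GPTU} and Borges
\cite{hb}. Later work treats curves over large fields by Galois theory; see
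\cite{KNS,BM}.

Borges, Motta and Torres \cite[Thm.~5.4]{BMT} studied the question for a
generalization $\cH$ of the Hermitian curve due to Borges and Concei\c c\~ao
\cite{BC}. Their proof, the only one we know of, counts points on
Artin--Schreier curves by means of Coulter's evaluations of Weil sums (see
\cite{coulter}) and the signs of quadratic Gauss sums. It then checks
completeness in seven cases with the help of auxiliary curves.

In this note we prove their result, as Theorem \ref{main}, by linear algebra
and Chevalley's theorem for quadratic forms, whose short proof is included.
The point is that one never needs to know {\em which} lines are the longest
secants. It is enough to know the largest intersection number in each parallel
class, and one formula gives this in every characteristic
(Section \ref{s3}). A single argument then yields completeness in all cases,
and in fact lists all the completions (Section \ref{s4}).
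Parts (1), (2), (5) and (6) of \cite[Thm.~5.4]{BMT} are obtained as stated, and
part (3) is obtained without its congruence hypotheses. Part (4) is false
(Remark \ref{false}); its range of parameters is covered by the extended
part (3). All references to \cite{BMT} are to the arXiv version.

The tools are classical. Quadratic forms were applied to trace equations of
this kind by Wolfmann \cite{wolfmann} and Klapper \cite{klapper}, among others.
Lemma \ref{witt} is a form of the Witt decomposition, and isotropic subspaces
play a related role in the work of van der Geer and van der Vlugt \cite{GV};
see also \cite{TT}. The collineations in Lemma \ref{move} imitate the familiar
ones of the Hermitian curve, and the same change of variable is used in
\cite[Sect.~2]{ACG} to compare parallel classes of lines in $PG(2,q^2)$.

\section{The curve $\cH$ and its quadratic form}\label{s2}

Fix a power $q=p^n$ of a prime $p$ and an integer $\ell\geq3$, and put
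$$
r=\begin{cases}
(\ell+1)/2, & \text{if $\ell$ is odd}\\
\ell/2+1, & \text{if $\ell\equiv0\pmod4$}\\
\ell/2+2, & \text{if $\ell\equiv2\pmod4$}\, .
\end{cases}
$$
Thus $\gcd(\ell,r)=1$ and $\ell/2<r<\ell$. With
$\bT(z)=z+z^q+\dots+z^{q^{\ell-1}}$, the curve $\cH$ has affine equation
$\bT(y)=\bT(x^{q^r+1})$, the right side being reduced modulo $x^{q^\ell}-x$.
That side has degree
$$
d:=q^{\ell-1}+q^{r-1}>q^{\ell-1}\, ,
$$
so $(0:1:0)$ is the only point at infinity. On $\Fql$ the map $\bT$ is the
trace onto $\Fq$, and $Q(x):=\bT(x^{q^r+1})$ is a quadratic form over $\Fq$.
The set of rational points of $\cH$ in $PG(2,q^\ell)$ is therefore
$$
\cK=\{(x:y:1): x,y\in\Fql,\ \bT(y)=Q(x)\}\cup\{(0:1:0)\}\, .
$$
Each vertical line $x=A$ contains $q^{\ell-1}+1$ points of $\cK$, including
$(0:1:0)$, and so $\cK$ has $N:=q^{2\ell-1}+1$ points.

All dimensions below are taken over $\Fq$. Setting
$L(x):=x^{q^r}+x^{q^{\ell-r}}$, we have
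\begin{equation}\label{polar}
Q(x+v)=Q(x)+Q(v)+\bT(L(x)v)\, ;
\end{equation}
in particular, $\bT(L(x)v)$ is a symmetric bilinear form. We write $\perp$ for
orthogonality with respect to it, and $R$ and $H$ for the kernel and the image
of $L$ on $\Fql$. Since $L(x)^{q^r}=x^{q^{2r}}+x$,
\begin{align*}
R&=\{x\in\Fql: x^{q^{2r}}=-x\}\, ,\\
H&=\{B\in\Fql: x^{q^{2r}}+x=B^{q^r}\text{ for some }x\in\Fql\}\, .
\end{align*}
We also have
\begin{equation}\label{H}
H=\{B\in\Fql:\bT(Bu)=0\text{ for all }u\in R\}\, .
\end{equation}
Indeed, symmetry gives the inclusion $\subseteq$, and both sides have dimension
$\ell-\dim R$ because the pairing $\bT(xy)$ is nondegenerate.

Finally, let $k=\Fq$ if $\ell$ is odd and $k=\mathbb F_{q^2}$ if $\ell$ is
even. In the second case $r$ is odd, so in both cases
\begin{equation}\label{scale}
Q(zx)=z^{q+1}Q(x)\qquad (z\in k,\ x\in\Fql)\, .
\end{equation}

\begin{lemma}\label{radical}
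\begin{enumerate}[\upshape (1)]
\item If $p=2$, then $R=k$. If $p>2$, then $\dim R=2$ when $4\mid\ell$, and
$R=0$ otherwise.
\item If $\ell$ is even, then $Q$ vanishes on $R$. If $\ell$ is odd, then $Q$
has no zero in $R\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\gcd(2r,\ell)=\gcd(2,\ell)$, the automorphism $\sigma(x)=x^{q^{2r}}$ of
$\Fql$ has fixed field $k$. For $p=2$ this says that $R=k$, and (2) follows
because $Q(z)=\ell z^{q+1}$ on $k$.

Let $p>2$. If $4\nmid\ell$, then $\sigma$ has odd order, so $\sigma(x)=-x$
forces $x=0$. If $4\mid\ell$, then $\sigma(x)=x^{q^2}$ and $R$ is the kernel of
the trace $\mathbb F_{q^4}\to\mathbb F_{q^2}$. Moreover,
$2Q(x)=\bT(L(x)x)=0$ for $x\in R$.
\end{proof}

Among the $k$-subspaces of $\Fql$ on which $Q$ vanishes, fix a maximal one $U$.
By (\ref{polar}) and (\ref{scale}), $U^\perp$ is a $k$-subspace containing $U$.
Let $W$ be any $k$-subspace with $U^\perp=U\oplus W$.

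\begin{lemma}\label{witt}
The form $Q$ has no zero in $W\setminus\{0\}$. We have $U\cap R=0$ for odd
$\ell$, and $R\subseteq U$ for even $\ell$. Furthermore,
$$
(\dim U,\dim W)=\begin{cases}
(r-1,\,1), & \text{if $\ell$ is odd}\\
(r-1,\,2), & \text{if $\ell\equiv0\pmod4$}\\
(r-3,\,2), & \text{if $\ell\equiv2\pmod4$, $p>2$}\\
(r-1,\,0), & \text{if $\ell\equiv2\pmod4$, $p=2$}\, .
\end{cases}
$$
\end{lemma}

\begin{proof}
If $w\in U^\perp$ and $Q(w)=0$, then $Q$ vanishes on $U+kw$, whence $w\in U$.
As $R\subseteq U^\perp$, this and Lemma \ref{radical}(2) give the first two
assertions.

It follows that $\dim W\leq2$; this is Chevalley's theorem
\cite[Ch.~6]{LN}. In fact, $\sum_{w\in W}Q(w)^{q-1}=\#W-1$ in $\Fq$. If
$\dim W\geq3$, this equals $-1$. But, in coordinates on $W$, every monomial of
$Q^{q-1}$ then has an exponent less than $q-1$ and so sums to $0$, a
contradiction.

The codimension of $U^\perp$ is $\dim L(U)=\dim U-\dim(U\cap R)$, so
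$$
2\dim U+\dim W=\ell+\dim(U\cap R)\, .
$$
For odd $\ell$ this forces $\dim W=1$. For even $\ell$, the $k$-space $U$ has
even dimension, so $\dim W\equiv\ell+\dim R\pmod4$, and
Lemma \ref{radical}(1) determines $\dim W$. The same equation then gives
$\dim U$.
\end{proof}

\section{The number of rational points of $\cH$ on a line}\label{s3}

For $B\in\Fql$ and $t\in\Fq$, set
$$
M(B,t):=\#\{x\in\Fql: Q(x)-\bT(Bx)=t\}\, .
$$
The line $y=Bx+C$, whose point at infinity is $(1:B:0)$, meets $\cK$ in
$M(B,\bT(C))$ points. Define an integer $D$, with $q^{\ell-1}<D\leq d$, and a
proper subset $S$ of $\Fql$ by
\begin{align*}
D&:=\begin{cases}
q^{\ell-1}+q^{r-3}, & \text{if $\ell\equiv2\pmod4$, $p>2$}\\
q^{\ell-1}+q^{r-2}(q-1), & \text{if $\ell\equiv2\pmod4$, $p=2$}\\
d, & \text{otherwise}\, ,
\end{cases}\\
S&:=\begin{cases}
\{B\in\Fql:\bT(B)=0\}, & \text{if $\ell$ is odd, $p=2$}\\
\Fql\setminus H, & \text{otherwise}\, .
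\end{cases}
\end{align*}

\begin{theorem}\label{count}
If $B\in S$, then $M(B,t)=q^{\ell-1}$ for all $t$. If $B\notin S$, then
$M(B,t)>0$ for all $t$, and $\max_t M(B,t)=D$.
\end{theorem}

\begin{proof}
Put $g(x)=Q(x)-\bT(Bx)$. By (\ref{polar}),
\begin{equation}\label{taylor}
g(x+v)=g(x)+\bT((L(x)-B)v)+Q(v)\, .
\end{equation}
Call $x$ {\em critical} if $\bT(L(x)u)=\bT(Bu)$ for all $u\in U$. Since $Q$
vanishes on $U$, the function $g$ is affine on each coset $x+U$. It is constant
there if $x$ is critical, and otherwise takes all values of $\Fq$ equally
often. So $M(B,t)=q^{\ell-1}$ if there is no critical point. If there is one,
say $x_0$, then the critical points form the coset $x_0+U^\perp$, and
\begin{equation}\label{key}
M(B,t)=q^{\ell-1}+\#U\cdot\Bigl(\nu(t)-\frac{\#W}{q}\Bigr)\, ,
\end{equation}
where $\nu(t):=\#\{w\in W: g(x_0+w)=t\}$.

Let $\ell$ be odd. Since $U\cap R=0$, every linear form on $U$ is
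$u\mapsto\bT(L(x)u)$ for some $x$, so $x_0$ exists. Write $W=\Fq w$; if $p=2$
we may take $w=1$, because $R=\Fq$ is then a complement of $U$ in $U^\perp$.
By (\ref{taylor}),
$$
g(x_0+zw)=az^2+bz+g(x_0)\qquad(z\in\Fq)\, ,
$$
where $a=Q(w)\neq0$, and where $b=\bT(B)$ if $p=2$. If $p=2$ and $b=0$, that
is, if $B\in S$, this polynomial permutes $\Fq$ and $\nu$ is identically $1$.
Otherwise $\max\nu=2$, since $z$ and $-z-b/a$ give the same value. As
(\ref{key}) reads $M(B,t)=q^{\ell-1}+q^{r-1}(\nu(t)-1)$ and $r<\ell$, the
assertions follow.

Let $\ell$ be even. Since $R\subseteq U$, by (\ref{H}) there is no critical
point when $B\notin H$. When $B\in H$, take $x_0$ with $L(x_0)=B$, so that
$g(x_0+w)=g(x_0)+Q(w)$. If $W=kw\neq0$, then $Q(zw)=z^{q+1}Q(w)$ is a nonzero
multiple of the norm of $k$ over $\Fq$. Hence $\nu$ takes the values $1$ and
$q+1$, and $M(B,t)$ takes the values
$$
q^{\ell-1}-(q-1)\#U\qquad\text{and}\qquad q^{\ell-1}+\#U=D\, .
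$$
If $W=0$, then $\nu$ takes the values $0$ and $1$, and $M(B,t)$ takes the values
$$
q^{\ell-1}-\#U/q\qquad\text{and}\qquad q^{\ell-1}+(q-1)\#U/q=D\, .
$$
All of these are positive, because $\#U\leq q^{r-1}\leq q^{\ell-2}$.
\end{proof}

\section{The complete arcs arising from $\cH$}\label{s4}

By Theorem \ref{count}, the largest number of collinear points of $\cK$ is $D$.
Call a line a {\em $D$-secant} if it contains $D$ points of $\cK$.

\begin{lemma}\label{move}
Every affine point $P$ of $PG(2,q^\ell)$ lies on a $D$-secant.
\end{lemma}

\begin{proof}
Put $F(x,y)=Q(x)-\bT(y)$. By Theorem \ref{count} there is a $D$-secant
$\cL: y=Bx+C$, and $F$ takes every value of $\Fq$ on it. Pick an affine point
$P'\in\cL$ with $F(P')=F(P)$, and choose $a$, and then $b$, in $\Fql$ so that
the collineation
$$
\varphi(x,y)=(x+a,\ y+L(a)x+b)
$$
sends $P'$ to $P$. By (\ref{polar}), $F\circ\varphi-F$ is the constant
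$Q(a)-\bT(b)$, and evaluation at $P'$ shows that this constant is $0$. As
$\varphi$ also fixes $(0:1:0)$, it preserves $\cK$. Thus $\varphi(\cL)$ is a
$D$-secant through $P$.
\end{proof}

For $E\subseteq\Fql$, write $\cK_E:=\cK\cup\{(1:B:0):B\in E\}$.

\begin{lemma}\label{all}
The complete arcs of degree $D$ containing $\cK$ are exactly the sets $\cK_E$
with $E\subseteq S$ and $\#E=\min(\#S,\,D-1)$.
\end{lemma}

\begin{proof}
No new point on a $D$-secant can be adjoined to $\cK$. So, by Lemma \ref{move}
and Theorem \ref{count}, an arc of degree $D$ containing $\cK$ is a set $\cK_E$
with $E\subseteq S$. Conversely, let $E\subseteq S$. A vertical line, or a line
with slope in $S$, has at most $q^{\ell-1}+1\leq D$ points of $\cK_E$. A line
with slope outside $S$ has at most $D$, and the line at infinity has $\#E+1$.
Hence $\cK_E$ is an arc of degree $D$ if and only if $\#E\leq D-1$, and the
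maximal such sets are those in the statement.
\end{proof}

It only remains to compare $\#S$ with $D-1$, using Lemma \ref{radical}(1).

{\bf Case A:} $p>2$ and $4\nmid\ell$. Here $R=0$, so $H=\Fql$ and
$E=S=\emptyset$.

{\bf Case B:} $p=2$ and $\ell$ is odd. Here $\#S=q^{\ell-1}\leq D-1$, so $E=S$.

{\bf Case C:} $4\mid\ell$, or $p=2$ and $\ell\equiv2\pmod4$. Here $\dim R=2$, so
$$
\#S=q^\ell-q^{\ell-2}\geq q^{\ell-1}+q^{\ell-2}\geq D\, ,
$$
and $E$ is an arbitrary subset of $\Fql\setminus H$ with $D-1$ elements.

This completes the proof of the main result.

\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$ and let $\ell\geq3$. Let $r$,
$\cK=\cH(\Fql)$ and $H$ be as in Section {\rm\ref{s2}}, and let
$N=q^{2\ell-1}+1$ and $d=q^{\ell-1}+q^{r-1}$. The following hold in
$PG(2,q^\ell)$.
\begin{enumerate}[\upshape (1)]
\item For $p>2$ and $\ell$ odd, $\cK$ is a complete $(N,d)$-arc.
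\item For $p>2$ and $\ell\equiv2\pmod4$, $\cK$ is a complete
$(N,\,q^{\ell-1}+q^{r-3})$-arc.
\item For $p=2$ and $\ell$ odd, $\cK\cup\{(1:B:0):\bT(B)=0\}$ is a complete
$(N+q^{\ell-1},\,d)$-arc.
\item For $\ell\equiv0\pmod4$, the set $\Fql\setminus H$ has subsets $E$ of size
$d-1$, and for each of them $\cK_E$ is a complete $(q^{2\ell-1}+d,\,d)$-arc.
\item For $p=2$ and $\ell\equiv2\pmod4$, put $d_2=q^{\ell-1}+q^{r-2}(q-1)$. The
set $\Fql\setminus H$ has subsets $E$ of size $d_2-1$, and for each of them
$\cK_E$ is a complete $(q^{2\ell-1}+d_2,\,d_2)$-arc.
\end{enumerate}
In each case, no other complete arc of the stated degree contains $\cK$.
\end{theorem}

\begin{remark}\label{false}
Items (1)--(5) correspond to parts (1), (2), (3), (5), (6) of
\cite[Thm.~5.4]{BMT}. Part (3) there assumes that $n$ is even or
$\ell\equiv\pm1\pmod8$, where $q=2^n$. For $n$ odd and $\ell\equiv\pm3\pmod8$,
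part (4) there asserts instead that
$$
\cK':=\cK\cup\{(1:B:0):\bT(B)\neq0\}
$$
is a complete arc of degree $q^{\ell-1}$. This cannot hold, since a vertical
line already contains $q^{\ell-1}+1$ points of $\cK$. Nonvertical lines violate
it too: for $q=2$ and $\ell=3$, the line $y=x+1$ meets $\cK$ in the six points
with $x\in\mathbb F_8\setminus\mathbb F_2$, whereas $q^{\ell-1}=4$.

Nor is $\cK'$ complete for some other degree. By Theorem \ref{count}, the
largest number of its points on a line other than the line at infinity is
$d+1$. If $q>2$, the line at infinity carries $q^\ell-q^{\ell-1}+1>d+1$ of its
points, so any affine point outside $\cK$ can be adjoined. If $q=2$, each line
through $(1:0:0)$ carries at most $q^{\ell-1}+1\leq d$ of its points, so
$(1:0:0)$ can be adjoined.

The distinction modulo $8$ in \cite{BMT} comes from a Jacobi symbol in
\cite[Lemma~5.1(1)(i)]{BMT}. That symbol is multiplied by a character value
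which takes both signs within each parallel class concerned, and so it has no
effect on the degree.
\end{remark}

\begin{remark}
It is asked in \cite[Remark~5.6]{BMT} whether, for $q=2$ and $\ell=4$, the
construction gives two non-isomorphic complete $(140,12)$-arcs in $PG(2,16)$.
It does not. Here $H=\mathbb F_4$, and $E$ omits just one of the twelve slopes
in $\mathbb F_{16}\setminus\mathbb F_4$. The maps $\varphi$ above with
$\bT(b)=Q(a)$, and the maps $(x,y)\mapsto(z^{-1}x,y)$ with $z\in\mathbb F_4^*$,
preserve $\cK$. On slopes they generate all the maps $B\mapsto zB+h$ with
$h\in\mathbb F_4$, and these act transitively on
$\mathbb F_{16}\setminus\mathbb F_4$. The twelve arcs are therefore projectively
equivalent.
\end{remark}

\end{document}
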